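\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Area estimates and Liouville theorems without Hessian bounds for\\
the Lagrangian mean curvature flow in $\R^{n+1}_-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in dimensions $n\le 3$ every smooth ancient solution to the Lagrangian mean curvature flow whose gradient grows at most linearly is a quadratic polynomial in $x$ plus a multiple of $t$. No Hessian bound, convexity, phase restriction or entropy bound is assumed. We deduce the same rigidity from a quadratic growth condition on the potential alone, with constants that are optimal in space and in time. The main tool is an interior estimate for the area of the evolving graph in terms of the gradient of the potential, which is valid although the corresponding Hessian estimate is false. In every dimension, the area estimate holds, and ancient solutions with linear gradient growth are special Lagrangian, provided that the phase oscillates by at most $2\pi$ or the gradient satisfies a scale invariant H\"older bound.
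\end{abstract}

\section{Introduction}

This paper concerns smooth ancient solutions to the Lagrangian mean curvature flow equation
\begin{equation}\label{equ-flow}
u_t=\theta:=\sum_{i=1}^n\arctan\lambda_i(D^2u)\quad\text{in }\R^{n+1}_-:=\R^n\times(-\infty,0],
\end{equation}
where $\lambda_i(D^2u)$ are the eigenvalues of the spatial Hessian. The gradient graphs $L_t=\{(x,Du(x,t))\}\subset\C^n$ are Lagrangian and move by mean curvature, and $\theta$ is their phase. If $\theta$ is constant, then $L_t$ is a fixed special Lagrangian submanifold, which is area-minimizing by Harvey and Lawson \cite{HL}. The Liouville problem asks when a solution to \eqref{equ-flow} must have the form
\begin{equation}\label{equ-form}
u(x,t)=\tau t+\frac12x'Qx+p\cdot x+c,\qquad Q\in\mathrm{Sym}(n),\quad \tau=\sum_{i=1}^n\arctan\lambda_i(Q).
\end{equation}

Nguyen and Yuan \cite{NY} proved that an ancient solution with \emph{bounded Hessian} has constant phase (see also \cite[Theorem 3.1]{TTW}), and that it has the form \eqref{equ-form} if $n\le3$. For larger $n$ they obtained \eqref{equ-form} under further conditions on the eigenvalues. Bhattacharya, Warren and Weser \cite{BWW} proved \eqref{equ-form} for \emph{convex} solutions satisfying
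\begin{equation}\label{equ-BWW}
\limsup_{t\to-\infty}\sup_{x\in\R^n}\frac{|u(x,t)-\tau t|}{|x|^2+R_0}<\frac1{(6\sqrt n+2)^2},
\end{equation}
by showing that such solutions have bounded Hessian. Bao and Liu \cite{BL} determined the behavior at infinity of solutions to \eqref{equ-flow} with a compactly supported source. Their analysis starts from a Liouville theorem, and so it inherits one of these two sets of hypotheses. The geometric theory of ancient Lagrangian flows \cite{LLS,LSS}, which builds on Neves \cite{Neves}, allows unbounded slope, but it assumes bounded area ratios.

Without convexity one cannot reduce the problem to \cite{NY} by an interior Hessian estimate. Indeed, Wang and Yuan \cite{WY} found smooth stationary solutions in dimension three with uniformly bounded gradients and arbitrarily large Hessians. Our main result is that the Liouville theorem nevertheless needs no assumption on the Hessian.

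\begin{theorem}\label{thm-main}
Let $n\le3$ and let $u\in C^\infty(\R^{n+1}_-)$ be a solution to \eqref{equ-flow} such that
\begin{equation}\label{equ-grad}
|Du(x,t)|\le C\big(1+|x|+\sqrt{|t|}\big)\quad\text{in }\R^{n+1}_-
\end{equation}
for some constant $C$. Then $u$ has the form \eqref{equ-form}.
\end{theorem}

Since $u_t$ is bounded, a Hessian bound implies \eqref{equ-grad} by interpolation. Thus Theorem \ref{thm-main} contains the theorem of Nguyen and Yuan for $n\le3$. It also gives rigidity under a condition that involves no derivatives.

\begin{theorem}\label{thm-height}
Let $n\le3$ and let $u\in C^\infty(\R^{n+1}_-)$ be a solution to \eqref{equ-flow}. Suppose that there are $\tau\in\R$ and $a,\gamma,C\ge0$ such that
\begin{equation}\label{equ-height}
|u(x,t)-\tau t|\le\frac a2|x|^2+\gamma|t|+C\quad\text{in }\R^{n+1}_-,\qquad \gamma+(n-1)\arctan a<\frac\pi2 .
\end{equation}
Then $u$ has the form \eqref{equ-form}.
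\end{theorem}

In particular, convexity can be dropped from the theorem of \cite{BWW} when $n\le 3$. At the same time the constant in \eqref{equ-BWW} can be replaced by $+\infty$ when $n=2$ and by $\frac12$ when $n=3$.

\begin{remark}\label{rem-sharp}
The inequality in \eqref{equ-height} is optimal at both ends. Let $\sinh w(s,t)=e^{-t}\cos s$ be the periodic ancient curve shortening flow of \cite{NIW}, and put $u=\int_0^{x_1}w(s,t)\dd s$. Then $u$ solves \eqref{equ-flow} in any dimension and $|u|\le\frac\pi2|t|+C$. This is the case $a=0$, $\gamma=\frac\pi2$. For $n=3$, the stationary solution
\[
u=\tfrac12(x_1^2-x_2^2)\cos 2x_3-x_1x_2\sin2x_3
\]
of Fan, Li and Wang \cite{FLW} satisfies $|u|\le\frac12|x|^2$. This is the case $a=1$, $\gamma=0$. The same examples show that in \eqref{equ-grad} one can replace neither $\sqrt{|t|}$ by $|t|$ nor $|x|$ by $|x|^2$.
\end{remark}

To state our results in general dimension, we introduce the truncated phase
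\[
\overline\theta:=\max\{-\theta_*,\min\{\theta,\theta_*\}\},\qquad\theta_*:=\frac{(n-1)\pi}2 .
\]
The condition $\operatorname{osc}\overline\theta\le2\pi$ is automatic when $n\le3$. In any dimension it holds if $\operatorname{osc}\theta\le2\pi$. It also holds if $\theta\ge\frac{(n-5)\pi}2$, a bound which lies $\frac{3\pi}2$ below the critical phase.

\begin{theorem}\label{thm-static}
Let $n\ge1$ and let $u\in C^\infty(\R^{n+1}_-)$ satisfy \eqref{equ-flow} and \eqref{equ-grad}. Assume one of the following:
\begin{enumerate}[(a)]
\item $\operatorname{osc}\overline\theta\le2\pi$;
\item for some $\alpha\in(0,1]$ and $C>0$, $[Du(\cdot,t)]_{C^{\alpha}(B_R)}\le CR^{1-\alpha}$ whenever $R\ge1+\sqrt{|t|}$.
\end{enumerate}
Then $\theta$ is constant, so that $L_t$ is a fixed special Lagrangian graph. This graph has Euclidean volume growth.
\end{theorem}

The case $\alpha=1$ of (b) is the bounded Hessian case of \cite{NY}. All of the above rests on the following local estimate, in which $V:=\sqrt{\det(I+(D^2u)^2)}$ is the area element of $L_t$.

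\begin{theorem}\label{thm-area}
Let $n\ge1$, $M\ge2$, and let $u\in C^\infty(\overline{B_2}\times[-2,0])$ satisfy $u_t=\theta$ and $|Du|\le M$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\operatorname{osc}\overline\theta\le2\pi$ (which is no restriction if $n\le3$);
\item $[Du(\cdot,t)]_{C^\alpha(B_2)}\le M$ for all $t$, where $\alpha\in(0,1]$.
\end{enumerate}
Then
\[
\int_{B_1}V(x,0)\dd x\le M^N,
\]
where $N$ depends only on $n$ in case (a), and only on $n$ and $\alpha$ in case (b).
\end{theorem}

No bound on the area at an earlier time is assumed. The proof starts from the identity $V=e^{-i\theta}\det(I+iD^2u)$. Integrals of minors of $D^2u$ against smooth functions turn out to be of lower order than the area. This is in the spirit of Fu's uniqueness theorem for Monge--Amp\`ere functions \cite{Fu} and of the weak continuity of Hessian measures \cite{TW}. The difficulty is the factor $e^{-i\theta}$. It may turn around the circle at arbitrarily small scales in $x$, so $L_t$ is not almost calibrated even locally. We overcome this in three steps.
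\begin{enumerate}[(1)]
\item Because $\theta=u_t$, an integration by parts in time shows that minors weighted \emph{linearly} by $\theta$ are also of lower order.
\item Where $|\theta|>\theta_*$, the solution is locally convex or concave, and a Jacobi inequality shows that this region carries little area.
\item On the remaining interval of phases, centered at some $\theta_0$ and of length $2\pi$, the function $(\theta-\theta_0)\sin(\theta-\theta_0)$ is nonnegative. This opens gaps in the distribution of $\theta$, along which $L_t$ can be cut into almost calibrated pieces.
\end{enumerate}

\begin{remark}
Theorems \ref{thm-main} and \ref{thm-height}, applied before the source is switched on, supply the Liouville type rigidity that is a hypothesis in \cite[Theorem 1.4]{BL}, for classical solutions with $n\le 3$. We do not treat viscosity solutions. We also do not know whether (a) and (b) can both be dropped when $n\ge4$. Our passage from constant phase to \eqref{equ-form} is three-dimensional. The statement about cones behind it is false for $n\ge5$, because of the graphical cone of Bhattacharya, Orriols and Skorobogatova \cite{BOS}.
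\end{remark}

The remaining sections are arranged as follows. Section \ref{sec-grad} derives \eqref{equ-grad} from \eqref{equ-height}. Section \ref{sec-area} proves Theorem \ref{thm-area}. In Section \ref{sec-proof} we blow down an ancient solution and prove Theorems \ref{thm-main}, \ref{thm-height} and \ref{thm-static}.

\section{Gradient estimate without convexity}\label{sec-grad}

We use the two-point method of Ishii and Lions \cite{IL}. Li and Wei \cite{LW} applied it to the stationary equation in dimension three and found the sharp height threshold there. They also predicted the constant $\tan\frac{\pi}{2(n-1)}$, which is the bound on $a$ in \eqref{equ-height} when $\gamma=0$.

\begin{proposition}\label{prop-grad}
Let $n\ge1$. A solution $u\in C^\infty(\R^{n+1}_-)$ to \eqref{equ-flow} that satisfies \eqref{equ-height} also satisfies \eqref{equ-grad}.
\end{proposition}

\begin{proof}
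Choose $a_2>a_1>a$ and $\gamma_1>\gamma$ with $\gamma_1+(n-1)\arctan a_2<\frac\pi2$. Fix $(x_0,t_0)\in\R^{n+1}_-$ and put $\widetilde u(x,t):=u(x_0+x,t_0+t)-\tau(t_0+t)$. Then, for $t\le 0$,
\[
|\widetilde u(x,t)|\le\frac{a_1}2|x|^2+\gamma|t|+E,\qquad E:=C(1+|x_0|^2+|t_0|).
\]
Let $K$ be a large constant, to be fixed independently of $(x_0,t_0)$, and let $\ell:=2\sqrt{KE}$. Put $\omega(s):=\ell s-\frac K2s^2$ for $0\le s\le \ell/K$ and $\omega(s):=2E$ for $s\ge \ell/K$. For $t\le0$ and $x-\widehat x\in\R e_1$, define
\[
G(x,\widehat x,t):=\widetilde u(x,t)-\widetilde u(\widehat x,t)-\frac{a_2}2(|x|^2+|\widehat x|^2)+2\gamma_1t-\omega(|x-\widehat x|).
\]
We claim that $G\le0$. Taking $t=0$, $\widehat x=0$ and $x\to0$ then gives $|u_1(x_0,t_0)|\le\ell$. The direction $e_1$ is arbitrary, so the claim implies \eqref{equ-grad}.

If the claim fails, $G$ attains a positive maximum, at which $0<|x-\widehat x|<\ell/K$. There $G_t\ge0$, that is,
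\begin{equation}\label{equ-time}
\theta(x_0+x,t_0+t)-\theta(x_0+\widehat x,t_0+t)\ge-2\gamma_1 .
\end{equation}
Set $X:=D^2\widetilde u(x,t)-a_2I$ and $Y:=D^2\widetilde u(\widehat x,t)+a_2I$. The second derivative test gives
\begin{equation}\label{equ-second}
\xi'X\xi-\eta'Y\eta+K|\xi-\eta|^2\le0\quad\text{whenever }\xi-\eta\in\R e_1 .
\end{equation}
Let $\alpha_1\le\dots\le\alpha_n$ and $\beta_1\le\dots\le\beta_n$ be the eigenvalues of $X$ and $Y$. Taking $(\xi,\eta)=(e_1,0)$ and $(0,e_1)$ shows that $\alpha_1\le-K$ and $\beta_n\ge K$.

Fix $1\le i\le n-1$ and write $\alpha=\alpha_{i+1}$, $\beta=\beta_i$. The condition $\xi-\eta\in\R e_1$ consists of $n-1$ linear equations. It therefore has a solution $(\xi,\eta)\ne0$ with $\xi$ in the span of the top $n-i$ eigenvectors of $X$ and $\eta$ in the span of the bottom $i$ eigenvectors of $Y$. By \eqref{equ-second},
\[
\alpha|\xi|^2-\beta|\eta|^2+K(|\xi|-|\eta|)^2\le0 .
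\]
So this quadratic form in $(|\xi|,|\eta|)$ is not positive definite. Hence $\alpha\le-K$, or $\beta\ge K$, or $K(\alpha-\beta)\le\alpha\beta$. In each case $\arctan\alpha-\arctan\beta\le1/K$. Since $(1+s^2)/(1+(s+a_2)^2)$ is bounded, it follows that
\[
\arctan(\alpha+a_2)-\arctan(\beta-a_2)\le\frac CK+\arctan(\beta+a_2)-\arctan(\beta-a_2)\le\frac CK+2\arctan a_2 .
\]
Sum over $i$ and add $\arctan(\alpha_1+a_2)-\arctan(\beta_n-a_2)\le-\pi+C/K$. We find that the left side of \eqref{equ-time} is at most $-\pi+2(n-1)\arctan a_2+C/K$. For large $K$ this is less than $-2\gamma_1$, a contradiction.
\end{proof}

\section{Interior area estimate for the Lagrangian mean curvature flow}\label{sec-area}

We write $z=(x,y)\in\C^n$ and $J(x,y)=(-y,x)$, and we regard functions of $(x,t)$ as functions on $L_t$. The induced metric is $g=I+(D^2u)^2$, with gradient $\nabla$ and Laplacian $\Delta$. Subscripts denote Euclidean derivatives. We put $\mathrm d\mu_t:=V\dd x$ and $\mathrm d\mu:=V\dd x\dd t$. The mean curvature vector is $\vec H=J\nabla\theta$. The heat operator along the normal motion of $L_t$ is
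\[
\cL:=\partial_t-g^{ij}\partial_{ij},\qquad\text{and}\qquad\cL x=\cL Du=0,\quad\cL\theta=0 .
\]
For $h$ with compact support in $x$, the first variation formula reads
\begin{equation}\label{equ-variation}
\frac{\mathrm d}{\mathrm dt}\int h\dd\mu_t=\int\big(\cL h-h|\nabla\theta|^2\big)\dd\mu_t .
\end{equation}

Let $K_r:=B_r\times(-r,r)$ and $\cA(r):=\mu(K_r)$. Most of this section is devoted to the following space-time version of Theorem \ref{thm-area}.

\begin{proposition}\label{prop-area}
Under the hypotheses of Theorem \ref{thm-area}, imposed on $\overline{K_2}$ instead of $\overline{B_2}\times[-2,0]$, we have $\cA(1)\le M^N$.
\end{proposition}

\subsection{Choice of a doubling cylinder}

Suppose that Proposition \ref{prop-area} fails in case (a), or in case (b) for some fixed $\alpha$. Then there is a sequence of solutions, indexed by $\nu$, with constants $M_\nu\ge2$ and $\cA_\nu(1)>M_\nu^\nu$. We suppress the index. All statements below are made for large $\nu$.

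There are $r$ and $d$ with $1\le r<r+d\le\frac32$ such that
\begin{equation}\label{equ-doubling}
A:=\cA(r),\qquad d=(\log A)^{-2},\qquad\cA(r+d)\le eA .
\end{equation}
To see this, put $r_0=1$ and $r_{k+1}=r_k+(\log\cA(r_k))^{-2}$. As long as $\cA(r_{k+1})>e\cA(r_k)$ at each step, we have $\log\cA(r_k)\ge\log\cA(1)+k$, and so the radii stay below $\frac32$. Since $\cA(\frac32)<\infty$, this cannot continue forever.

Note that $A\to\infty$. We use two conventions.
\begin{itemize}
\item $X\lesssim Y$ means $|X|\le A^{o(1)}Y$ as $\nu\to\infty$. Thus $M\lesssim1$, $d^{-1}\lesssim1$ and $\log A\lesssim1$.
\item $X$ is \emph{negligible} if $|X|\le A^{1-c}$ for some $c>0$ independent of $\nu$.
\end{itemize}
For fixed $s\in[0,1]$ let $K(s):=K_{r+sd}$. For $s<s'$, a \emph{cutoff between $K(s)$ and $K(s')$} is a function $\varphi\in C_c^\infty(K(s'))$ with $0\le\varphi\le1$, $\varphi=1$ on $K(s)$ and $\|\varphi\|_{C^2}\lesssim1$. Here $C^2$ norms include time derivatives.

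Apply \eqref{equ-variation} to a cutoff between $K(s)$ and $K(1)$ and integrate in time. With \eqref{equ-doubling}, this gives
\begin{equation}\label{equ-dissipation}
\int_{K(s)}\big(1+|\nabla\theta|+|\nabla\theta|^2\big)\dd\mu\lesssim A\qquad\text{for each }s<1 .
\end{equation}
We shall reach a contradiction by showing that $A$ itself is negligible.

\subsection{Weighted integrals of Hessian minors}

Let $\fm$ be a $k\times k$ minor of $D^2u$, with $\fm=1$ for $k=0$. Let $\fm^{ij}$ be the symmetrization in $i,j$ of the derivative of $\fm$ with respect to the $(i,j)$ entry. Each $\fm^{ij}$ is a linear combination of minors of order $k-1$, and
\begin{equation}\label{equ-null}
\partial_j\fm^{ij}=0,\qquad\fm^{ij}u_{ij}=k\fm,\qquad\partial_t\fm=\fm^{ij}\theta_{ij}.
\end{equation}
Moreover,
\begin{equation}\label{equ-minor}
|\fm|+|\fm^{ij}|\le CV,\qquad|\fm^{ij}\theta_j|\le CV|\nabla\theta| .
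\end{equation}
Indeed, a minor is, up to sign, the Jacobian with respect to $x$ of $n$ of the coordinate functions $x_l,y_l$, and these have $|\nabla x_l|,|\nabla y_l|\le1$. Likewise $\fm^{ij}\theta_j$ is a combination of Jacobians of $\theta$ and $n-1$ coordinate functions.

\begin{lemma}\label{lem-minor}
Fix $s<1$. Let $f:\R\to\C$, which may depend on $\nu$, be one of the following:
\begin{enumerate}[(i)]
\item a smooth function with $|f|+|f'|\le C$ such that $\int_{K(s)}|f'(\theta)||\nabla\theta|\dd\mu$ is negligible;
\item in case (b), any smooth function with $|f|+|f'|\le C$;
\item the function $f(\theta)=\theta$.
\end{enumerate}
Then there is $c>0$ such that, for all minors $\fm$ and all $\varphi\in C_c^\infty(K(s))$,
\begin{equation}\label{equ-negligible}
\Big|\iint\varphi f(\theta)\,\fm\dd x\dd t\Big|\le A^{1-c}\|\varphi\|_{C^2}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the order $k$ of $\fm$. The case $k=0$ is trivial. Suppose that \eqref{equ-negligible} holds for order $k-1$ with exponent $c$.

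Let $v$ be the mollification of $u$ in $(x,t)$ at scale $\varepsilon:=A^{-c/4}$, and let $w:=u-v$. Since $|Du|\le M$ and $|u_t|\le n\pi/2$, on $K_{3/2}$ we have
\[
|w|\lesssim\varepsilon,\qquad|Dw|\lesssim1,\qquad\|D^2v\|_{C^2}+\|v_t\|_{C^2}\lesssim\varepsilon^{-3}.
\]
In case (b), comparison with difference quotients of step $\sqrt\varepsilon$ gives $|Du(x,t)-Du(x,t')|\lesssim\varepsilon^{\alpha/2}$ for $|t-t'|\le\varepsilon$. Therefore $|Dw|\lesssim\varepsilon^{\alpha/2}$ in that case.

\emph{Weights (i) and (ii).} Write $k\fm=\fm^{ij}v_{ij}+\fm^{ij}w_{ij}$ and integrate by parts using \eqref{equ-null}. Omitting $\mathrm dx\dd t$, we get
\[
k\iint\varphi f\fm=\iint\varphi v_{ij}\,f\fm^{ij}+\iint w\,\fm^{ij}\big(\varphi_{ij}f+\varphi_jf'\theta_i\big)-\iint\varphi f'\,w_i\,\fm^{ij}\theta_j .
\]
By the induction hypothesis, applied to the test functions $\varphi v_{ij}$, the first term is $\lesssim\varepsilon^{-3}A^{1-c}\|\varphi\|_{C^2}=A^{1-c/4}\|\varphi\|_{C^2}$. By \eqref{equ-minor} and \eqref{equ-dissipation}, the second term is $\lesssim\varepsilon A\|\varphi\|_{C^2}$. The third term is at most
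\[
C\|\varphi\|_{C^0}\sup_{K(s)}|Dw|\int_{K(s)}|f'||\nabla\theta|\dd\mu .
\]
The factor multiplying $\|\varphi\|_{C^0}$ is negligible by assumption for (i), and it is $\lesssim\varepsilon^{\alpha/2}A$ for (ii). This gives \eqref{equ-negligible} for order $k$, with a smaller exponent.

\emph{Weight (iii).} By (i), estimate \eqref{equ-negligible} holds for $f\equiv1$ and all orders. We may assume that it does so with the exponent $c$. Moving both derivatives off $w$ and using \eqref{equ-null}, we obtain
\[
k\iint\varphi\theta\fm=\iint\varphi v_{ij}\,\theta\fm^{ij}+\iint w\,\fm^{ij}\big(\theta\varphi_{ij}+2\varphi_i\theta_j\big)+\iint w\varphi\,\partial_t\fm .
\]
The equation says that $w_t=\theta-v_t$. Hence
\[
\iint w\varphi\,\partial_t\fm=-\iint\varphi\theta\fm+\iint\varphi v_t\fm-\iint w\varphi_t\fm ,
\]
and consequently
\begin{equation}\label{equ-key}
(k+1)\iint\varphi\theta\fm=\iint\varphi v_{ij}\,\theta\fm^{ij}+\iint\varphi v_t\,\fm+\iint w\Big(\fm^{ij}\big(\theta\varphi_{ij}+2\varphi_i\theta_j\big)-\varphi_t\fm\Big).
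\end{equation}
The first two terms on the right are $\lesssim A^{1-c/4}\|\varphi\|_{C^2}$, by the induction hypothesis and by the case $f\equiv1$ respectively. The last term is $\lesssim\varepsilon A\|\varphi\|_{C^2}$ by \eqref{equ-minor} and \eqref{equ-dissipation}. This completes the induction.
\end{proof}

\subsection{The convex and concave regions}

At a point where $D^2u$ is diagonal, $h_{ijk}:=(g^{ii}g^{jj}g^{kk})^{1/2}u_{ijk}$ are the components of the second fundamental form in the orthonormal frame obtained by normalizing the coordinate fields. In this frame
\begin{equation}\label{equ-jacobi}
\nabla_k\theta=\sum_ih_{iik},\qquad\nabla_k\log V=\sum_i\lambda_ih_{iik},\qquad\cL\log V=-\sum_{i,j,k}(1+\lambda_i\lambda_j)h_{ijk}^2 .
\end{equation}
The last formula is standard, see \cite{SW} and \cite[Section 2]{BWW}. It follows from $\cL u_{kk}=-\sum_{i,j}(\lambda_i+\lambda_j)g^{ii}g^{jj}u_{ijk}^2$. We shall apply it after a small rotation of $\C^n$, a device that goes back to Yuan \cite{Yuan} in this setting.

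\begin{lemma}\label{lem-cap}
For each $s<1$ there is $c>0$ such that
\[
\mu\big(K(s)\cap\{|\theta|\ge\theta_*+A^{-c}\}\big)\le A^{1-c}.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$, it suffices to treat the region $\{\theta>\theta_*\}$. Wherever $\theta\ge\theta_*+\delta$ we have $\arctan\lambda_i>\delta$ for all $i$. In this region $V\le\prod_i(1+\lambda_i)=\sum_{l=0}^n\sigma_l$, where $\sigma_l$ is the $l$-th elementary symmetric function of the eigenvalues. It is therefore enough to prove that, for each $l$ and each $s<1$, there is $c\in(0,1)$ with
\begin{equation}\label{equ-sigma}
\iint_{K(s)\cap\{\theta\ge\theta_*+A^{-c}\}}\sigma_l\dd x\dd t\le A^{1-c}.
\end{equation}
This is trivial for $l=0$. Let $l\ge1$ and $s<s'<1$, and assume \eqref{equ-sigma} for $l-1$ and $s'$ with exponent $c$. Put
\[
\delta:=A^{-c/100},\qquad\beta:=A^{-c/4}\le\delta/2 .
\]
Choose $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\theta_*+\delta]$, $\chi=1$ on $[\theta_*+2\delta,\infty)$ and $\delta|\chi'|+\delta^2|\chi''|\le C$. Let $\varphi$ be a cutoff between $K(s)$ and $K(s')$, and set $\psi:=\chi(\theta)\varphi$ and $\rho:=\psi^2$.

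\textbf{Step 1. }The phase varies little in steep directions. The rotated flow $e^{-i\beta}L_t$ is again a Lagrangian mean curvature flow. Near each point of the support of $\rho$ it is a gradient graph, with Hessian eigenvalues
\[
\kappa_i=\tan(\arctan\lambda_i-\beta)\in(\delta/2,\cot\beta).
\]
The logarithm $b:=\frac12\sum_i\log(1+\kappa_i^2)$ of its area element is smooth, and $0\le b\le n\log(1/\sin\beta)\lesssim1$. The rotation preserves the frame and the components $h_{ijk}$. So \eqref{equ-jacobi} holds with $\log V$ and $\lambda_i$ replaced by $b$ and $\kappa_i$. Since all $\kappa_i>\delta/2$, the quantity $-\cL b$ is bounded below by each of
\[
\sum_{i,k}\kappa_i^2h_{iik}^2\ge\frac1n|\nabla b|^2\qquad\text{and}\qquad\sum_{i,k}\kappa_i\kappa_kh_{iik}^2\ge\frac\delta{2n}\sum_k\kappa_k|\nabla_k\theta|^2 .
\]
Apply \eqref{equ-variation} to $h=\rho b$ and integrate in time. This gives
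\[
\int\rho\Big(\frac1{2n}|\nabla b|^2+\frac\delta{4n}\sum_k\kappa_k|\nabla_k\theta|^2\Big)\dd\mu\le-\int\rho\,\cL b\dd\mu\le\int\big(b|\cL\rho|+4\psi|\nabla\psi||\nabla b|\big)\dd\mu .
\]
Because $\cL\theta=0$, we have $|\cL\rho|+|\nabla\psi|^2\lesssim\delta^{-2}(1+|\nabla\theta|^2)$. Absorbing $\nabla b$ by Young's inequality and using \eqref{equ-dissipation}, we arrive at
\begin{equation}\label{equ-steep}
\int\psi^2\sum_k\kappa_k|\nabla_k\theta|^2\dd\mu\lesssim\delta^{-3}A .
\end{equation}

\textbf{Step 2. }The induction step. By \eqref{equ-null},
\[
l\iint\rho\,\sigma_l=-\iint\sigma_l^{ij}u_i\rho_j .
\]
At a point of the support of $\rho$ where $D^2u$ is diagonal, the matrix $(\sigma_l^{ij})$ is diagonal, and
\[
0<\sigma_l^{kk}\le\sigma_{l-1}\le CV,\qquad\lambda_k\sigma_l^{kk}\le\sigma_l\le CV,\qquad|\theta_k|\le(1+\lambda_k)|\nabla_k\theta| .
\]
If $\lambda_k\le\beta^{-1}$, then $\sigma_l^{kk}|\theta_k|\le2\beta^{-1}\sigma_{l-1}|\nabla\theta|$. If $\lambda_k>\beta^{-1}$, then $\kappa_k\ge\cot2\beta\ge(4\beta)^{-1}$, and so $\sigma_l^{kk}|\theta_k|\le CV\sqrt{\beta\kappa_k}\,|\nabla_k\theta|$. Thus, on the support of $\rho$,
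\[
|\sigma_l^{ij}u_i\rho_j|\lesssim\sigma_{l-1}+\delta^{-1}\beta^{-1}\sigma_{l-1}|\nabla\theta|+\delta^{-1}\beta^{1/2}\,V\psi\Big(\sum_k\kappa_k|\nabla_k\theta|^2\Big)^{1/2}.
\]
This support lies in $K(s')\cap\{\theta\ge\theta_*+A^{-c}\}$. By the Cauchy--Schwarz inequality, the induction hypothesis, \eqref{equ-dissipation} and \eqref{equ-steep},
\[
\iint\rho\,\sigma_l\lesssim A^{1-c}+\delta^{-1}\beta^{-1}A^{1-c/2}+\delta^{-5/2}\beta^{1/2}A\lesssim A^{1-c/10}.
\]
Since $A^{-c/200}\ge2\delta$, this proves \eqref{equ-sigma} for $l$ and $s$ with exponent $c/200$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-area}}

\begin{proof}[Proof of Proposition \ref{prop-area}]
Recall that $e^{i\theta}V=\det(I+iD^2u)$ is a linear combination of minors. In case (b), apply Lemma \ref{lem-minor}(ii) with $f=e^{-i\theta}$ and a cutoff $\varphi$ between $K(0)$ and $K(\frac12)$. It shows that $\int\varphi\dd\mu\ge A$ is negligible, which is absurd.

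In case (a), let $\theta_0$ be the midpoint of the range of $\overline\theta$, and put $\vartheta:=\theta-\theta_0$. By Lemma \ref{lem-cap} there is $c>0$ such that, with $\delta:=A^{-c}$, the set
\[
Z:=K(\tfrac34)\cap\{|\theta|\ge\theta_*+\delta\}
\]
has negligible $\mu$-measure. On $K(\frac34)\setminus Z$ we have $|\vartheta|\le\pi+\delta$, and hence $\vartheta\sin\vartheta\ge-4\delta$.

Let $\varphi$ be a cutoff between $K(\frac12)$ and $K(\frac34)$. By Lemma \ref{lem-minor}, with the weights $1$ and $\theta$, the integral
\[
\int\varphi\,\vartheta\sin\vartheta\dd\mu=\operatorname{Im}\Big(e^{-i\theta_0}\iint\varphi\,(\theta-\theta_0)\det(I+iD^2u)\dd x\dd t\Big)
\]
is negligible. The integral of the negative part of its integrand is at most $C\mu(Z)+4e\delta A$, which is negligible too. So the same is true of the positive part. It follows that
\[
W:=K(\tfrac12)\cap\big\{\tfrac\pi4\le|\vartheta|\le\tfrac{3\pi}4\big\}
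\]
has negligible $\mu$-measure.

Now fix a smooth function $\chi_0:\R\to[-1,1]$ that equals $1$ on $\{|\vartheta|\le\frac\pi4\}$ and $-1$ on $\{|\vartheta|\ge\frac{3\pi}4\}$. Let $f(\theta):=e^{-i\theta_0}\chi_0(\theta-\theta_0)$. By \eqref{equ-dissipation},
\[
\int_{K(1/2)}|f'(\theta)||\nabla\theta|\dd\mu\lesssim\mu(W)^{1/2}A^{1/2},
\]
which is negligible. Apply Lemma \ref{lem-minor}(i) with a cutoff $\varphi$ between $K(0)$ and $K(\frac12)$. It shows that
\[
\int\varphi\,\chi_0(\vartheta)\cos\vartheta\dd\mu=\operatorname{Re}\iint\varphi f(\theta)\det(I+iD^2u)\dd x\dd t
\]
is negligible. On the other hand, $\chi_0(\vartheta)\cos\vartheta\ge1/\sqrt2$ on $K(\frac12)\setminus(W\cup Z)$. So this integral is at least $A/\sqrt2-2\mu(W\cup Z)$. Thus $A$ is negligible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-area}]
The equation is invariant under translations and under $u\mapsto R^{-2}u(Rx,R^2t)$, and this scaling preserves the values of $\theta$. Cover $\overline{B_{3/2}}\times[-\frac1{8n},-\frac1{16n}]$ by a fixed finite family of small parabolic cylinders, and apply Proposition \ref{prop-area} to each. We find a time $t_1\in[-\frac1{8n},-\frac1{16n}]$ with $\mu_{t_1}(B_{3/2})\le M^N$, for a larger $N$.

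Following \cite{Ecker}, consider $h:=\big(\frac94-|x|^2-2n(t-t_1)\big)_+^3$. It satisfies $\cL h\le0$, and $h\ge1$ on $B_1\times\{0\}$. By \eqref{equ-variation}, $\mu_0(B_1)\le(\frac94)^3\mu_{t_1}(B_{3/2})$. Since $M\ge2$, the constant can be absorbed into $N$.
\end{proof}

\section{Proof of Theorems \ref{thm-main}, \ref{thm-height} and \ref{thm-static}}\label{sec-proof}

\subsection{Stationarity of ancient solutions}

The argument combines Huisken's monotonicity formula \cite{Huisken} with the caloric function built from the primitive of the Liouville form, as in Neves \cite{Neves}. In general a blow-down can carry several phases. Here this is excluded because the potential is a single-valued function of $x$.

\begin{proof}[Proof of Theorem \ref{thm-static}]
Let $t_0\le0$ and $R\ge1+\sqrt{|t_0|}$. The function $R^{-2}u(Rx,t_0+R^2t)$ satisfies the hypotheses of Theorem \ref{thm-area}, with $M$ independent of $t_0$ and $R$. Hence
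\begin{equation}\label{equ-ratio}
\int_{B_R}V(x,t)\dd x\le\Lambda R^n\qquad\text{whenever }R\ge1+\sqrt{|t|}.
\end{equation}

\textbf{Step 1. }Monotonicity. Put
\[
\Phi:=(4\pi|t|)^{-n/2}e^{-|z|^2/4|t|},\qquad S:=\vec H+\frac{z^\perp}{2|t|},\qquad P:=2u-x\cdot Du-2t\theta .
\]
Direct computation gives $\cL P=0$ and $\mathrm dP=y\cdot\mathrm dx-x\cdot\mathrm dy-2t\dd\theta$. Thus $\nabla P=2tJS$. By \eqref{equ-grad} and the boundedness of $u_t$, we have $|P|\le C(1+|x|^2+|t|)$. For $q=\theta$ or $q=P$, the weighted monotonicity formula \cite{Huisken,Ecker} reads
\begin{equation}\label{equ-huisken}
\frac{\mathrm d}{\mathrm dt}\int F(q)\Phi\dd\mu_t=-\int\big(F''(q)|\nabla q|^2+F(q)|S|^2\big)\Phi\dd\mu_t .
\end{equation}
We use it in integrated form, and it is justified by \eqref{equ-ratio} and a spatial cutoff. For $F(\theta)=1+\theta^2$ and $F(\theta)=(\theta-\tau)^2$, the cross term coming from the cutoff is absorbed by the term containing $F''$. The first choice shows that $\nabla\theta$, $S$ and $\nabla P$ lie in $L^2(\Phi\dd\mu)$ locally in time. Then \eqref{equ-huisken} follows for every $F$ with $F,F',F''$ bounded.

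By \eqref{equ-ratio}, $\int\Phi\dd\mu_t\le C$ for $t\le-1$. Therefore
\begin{equation}\label{equ-finite}
\int_{-\infty}^{-1}\int\big(|\nabla\theta|^2+|S|^2\big)\Phi\dd\mu_t\dd t<\infty .
\end{equation}

\textbf{Step 2. }The blow-down. Let $u^R(x,t):=R^{-2}u(Rx,R^2t)$, and mark the associated quantities with a superscript $R$. The integral in \eqref{equ-finite} is scale invariant. Hence, for $t_1<t_2<0$,
\begin{equation}\label{equ-vanish}
\lim_{R\to\infty}\int_{t_1}^{t_2}\int\big(|\nabla\theta^R|^2+|S^R|^2\big)\Phi\dd\mu^R_t\dd t=0 .
\end{equation}
Let $m^R_t$ be the image of $\mu_t^R$ under the map $(z,\theta^R)$ into $\C^n\times\R$, and denote the last coordinate by $\vartheta$. Along a sequence $R\to\infty$, the measures $m^R_{-1}$ converge to a Radon measure $m$. Along the same sequence we may assume that $u^R$ converges locally uniformly to a function $U$, which satisfies
\begin{equation}\label{equ-U}
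|U(x,t)-U(0,t)|\le C|x|\big(|x|+\sqrt{|t|}\big).
\end{equation}
For $\zeta\in C_c^\infty(\C^n\times\R)$, differentiate along the normal motion and integrate $\Delta\theta^R$ by parts. This gives
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta\dd m^R_t=\int\Big(D_z\zeta\cdot\vec H^R-\big\langle\nabla(\partial_\vartheta\zeta),\nabla\theta^R\big\rangle-\zeta|\vec H^R|^2\Big)\dd\mu_t^R .
\]
The integrand has compact support and is bounded by $C(|\nabla\theta^R|+|\nabla\theta^R|^2)$. By \eqref{equ-ratio} and \eqref{equ-vanish}, we conclude that $m^R_t\to m$ for \emph{every} $t<0$.

\textbf{Step 3. }There is only one phase. Take $F(q)=q^2/(1+q^2)$ and $t<s<0$. Since $F(P^R)\le|P^R|\le C(R^{-2}+|x|^2+|s|)$ at time $s$, formulas \eqref{equ-huisken}, \eqref{equ-vanish} and \eqref{equ-ratio} give
\[
\limsup_{R\to\infty}\int F(P^R)\Phi\dd\mu^R_t=\limsup_{R\to\infty}\int F(P^R)\Phi\dd\mu_s^R\le C|s| .
\]
Letting $s\to0$, we see that the left side is zero. Hence every point $(x,y,\vartheta)$ in the support of $m$ satisfies
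\[
2U(x,t)-x\cdot y-2t\vartheta=0\qquad\text{for all }t<0 .
\]
Divide by $2t$ and let $t\to-\infty$. By \eqref{equ-U}, $\vartheta=\lim_{t\to-\infty}U(0,t)/t$. So $m$ is concentrated on $\{\vartheta=\tau\}$ for a single number $\tau$.

Finally, let $t_0\le0$ and $z_0=(x_0,Du(x_0,t_0))$. Apply \eqref{equ-huisken} to $(\theta-\tau)^2$, with the kernel centered at $(z_0,t_0)$. We obtain
\[
(\theta(x_0,t_0)-\tau)^2\le\int(\theta-\tau)^2\,\Phi(z-z_0,-R^2-t_0)\dd\mu_{-R^2}\longrightarrow\int(\vartheta-\tau)^2\,\Phi(z,-1)\dd m=0
\]
along our sequence, the Gaussian tails being controlled by \eqref{equ-ratio}. Thus $\theta\equiv\tau$. The volume growth is \eqref{equ-ratio} at $t=0$.
\end{proof}

\subsection{Rigidity of the stationary graph in dimension three}

It remains to study a time-independent solution. If its Hessian were bounded, the link of its tangent cone at infinity would be a graph over $S^2$. One could then conclude as in Yuan \cite{Yuan}, because minimal Legendrian two-spheres are totally geodesic (see also \cite{Haskins}). In our situation the cone may a priori be singular and have vertical tangent planes.

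We use the theorem of Bellettini and Rivi\`ere \cite{BR}: the link in $S^5$ of a special Lagrangian integral cone in $\C^3$ is, outside a finite set, a smooth special Legendrian surface with locally constant integer multiplicity.

\begin{proposition}\label{prop-cone}
Let $v\in C^\infty(\R^3)$ have constant phase. Suppose that $|Dv|\le C(1+|x|)$ and that $\int_{B_R}V\dd x\le\Lambda R^3$ for $R\ge1$. Then $v$ is a quadratic polynomial.
\end{proposition}

\begin{proof}
The graph $L$ of $Dv$ is calibrated and has Euclidean volume growth. So along some sequence $R\to\infty$ the currents $R^{-1}L$ converge, together with their mass measures, to a special Lagrangian integral cone $\mathbf C$ (see \cite{HL,Simon}). The support of $\mathbf C$ lies in $\{|y|\le C|x|\}$. Two further properties of graphs pass to the limit: the form $\mathrm dx_1\wedge\mathrm dx_2\wedge\mathrm dx_3$ is nonnegative on $\mathbf C$, and $\mathbf C$ projects to $\R^3$ with degree one.

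Let $\Sigma$ be the support of the link and $\Sigma^\circ$ its regular part, which is a real analytic minimal surface in $S^5$. Define $\Pi:=x/|x|:\Sigma\to S^2$. By the properties above and the area formula:
\begin{itemize}
\item the Jacobian $\mathcal J$ of $\Pi$ is nonnegative on $\Sigma^\circ$;
\item almost every point of $S^2$ has exactly one preimage in $\{\mathcal J>0\}$, counted with the multiplicity of the current.
\end{itemize}

\textbf{Step 1. }No function $x\cdot e$ with $|e|=1$ vanishes on an open subset of $\Sigma^\circ$. Suppose that one does. By analyticity it vanishes on a component $\Sigma_1$ of $\Sigma^\circ$. The cone over $\Sigma_1$ is Lagrangian and has $(e,0)$ as a normal vector, so $(0,e)$ is tangent to it everywhere. Hence it is locally the product of the line $\R(0,e)$ and a two-dimensional minimal cone, and the latter is flat.

By analyticity, $\Sigma_1$ is an open subset of a great two-sphere through $(0,e)$. It is relatively closed in this sphere away from the finite singular set, so it is dense in the sphere. Then $(0,e)\in\Sigma$, which contradicts $|y|\le C|x|$.

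\textbf{Step 2. }$\mathcal J>0$ on $\Sigma^\circ$. Suppose that $\mathcal J(p)=0$. After a rotation of $\R^3$, we may assume that $\Pi(p)=e_1$. Near $p$ the map $\Pi$ is represented by $(x_2/x_1,x_3/x_1)$. Since $\Delta_\Sigma x=-2x$, every linear combination $\xi$ of these two functions solves $\operatorname{div}_\Sigma(x_1^2\nabla\xi)=0$ and vanishes at $p$.

Let $\zeta$ be an isothermal coordinate centered at $p$. By Step 1, each nontrivial combination has a nonzero leading Taylor term, and by the equation this term is a harmonic polynomial. We can choose two combinations whose leading terms $\operatorname{Re}(c_1\zeta^l)$ and $\operatorname{Re}(c_2\zeta^m)$, with $1\le l\le m$, are linearly independent. Since $\mathcal J(p)=0$, we have $m\ge2$. The Jacobian of this pair has leading term
\[
\pm\, lm\,|\zeta|^{2l-2}\operatorname{Im}\big(\overline{c_1}c_2\,\zeta^{m-l}\big).
\]
If $l<m$, this changes sign, contradicting $\mathcal J\ge0$. If $l=m$, then $\operatorname{Im}(\overline{c_1}c_2)\neq0$. In that case $\mathcal J>0$ in a punctured neighborhood of $p$, and $\Pi$ has local degree $m\ge2$ at $p$. An open subset of $S^2$ is then covered at least twice, which is again a contradiction.

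\textbf{Step 3. }The cone is a plane. By Step 2 and the degree one property, the multiplicity is one and $\Pi$ is a diffeomorphism from $\Sigma^\circ$ onto an open subset of $S^2$. The compact set $\Pi(\Sigma)$ has full measure, so it equals $S^2$. Hence $\Sigma^\circ$ is diffeomorphic to a sphere minus finitely many points.

By the monotonicity formula, $\Sigma$ has area $O(r^2)$ in balls of radius $r$ about its singular points. Logarithmic cutoffs about these points show that $\Sigma^\circ$ is parabolic. So it is also conformally a finitely punctured sphere. The inclusion $X:\Sigma^\circ\to S^5$ is a conformal harmonic map of finite energy. It therefore extends smoothly to $S^2$ by the removable singularity theorem \cite[Theorem 3.6]{SU}.

We have $X_{\zeta\overline\zeta}=-|X_\zeta|^2X$ and, by the Legendrian condition, $\langle X_\zeta,JX\rangle=0$. These identities show that the cubic differential $\langle X_{\zeta\zeta},JX_\zeta\rangle\dd\zeta^3$ is holomorphic on $S^2$. Hence it vanishes. On a minimal Legendrian surface this differential determines the second fundamental form, so $\Sigma$ is totally geodesic. Thus $\mathbf C$ is a plane of multiplicity one.

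It follows that $L$ has density one at infinity. By the monotonicity formula $L$ is a plane, so $Dv$ is affine.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-height}]
For $n\le3$ we have $|\overline\theta|\le\pi$, so condition (a) of Theorem \ref{thm-static} holds. Under \eqref{equ-grad} we therefore have $u=\tau t+v(x)$, where $v$ has constant phase $\tau$ and satisfies \eqref{equ-ratio}. If $n<3$, we regard $v$ as a function on $\R^3$ that does not depend on the extra variables. By Proposition \ref{prop-cone}, $v$ is quadratic. This proves Theorem \ref{thm-main}. Theorem \ref{thm-height} follows from it and Proposition \ref{prop-grad}.
\end{proof}

\end{document}
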